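\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Specess}{spec_\mathrm{ess}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Robin eigenvalues in sectors]{Robin eigenvalues in infinite sectors:\\ a proof by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Laplacian in a planar sector of opening $2\alpha$ with the
boundary condition $\partial_\nu u=\gamma u$, $\gamma>0$. We give a short
real-variable proof of the known fact that its discrete spectrum consists of the
simple eigenvalues
\[
-\frac{\gamma^2}{\sin^2\big((2n-1)\alpha\big)},\qquad n\ge1,\quad (2n-1)\alpha<\frac\pi2 .
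\]
One integration by parts shows that the Cayley transform of the derivative
along the bisector sends solutions of $\Delta u=u$ with Robin parameter
$\sin\beta$ to solutions with Robin parameter $\sin(\beta-2\alpha)$. This step
is repeated until the parameter is no longer positive.
The theorems of Khalile and Pankrashkin on the finiteness of the discrete
spectrum, its monotonicity, its small-angle asymptotics and the decay of the
eigenfunctions follow, with explicit constants.
\end{abstract}

\maketitle

\section{Introduction}

Let $(r,\omega)$ be the polar coordinates of $x=(x_1,x_2)\in\RR^2$.
Given $\alpha\in(0,\pi)$ and $\gamma>0$, we consider the sector
\[
U_\alpha=\{x\in\RR^2:\ r>0,\ |\omega|<\alpha\}
\]
and the self-adjoint operator $T^\gamma_\alpha$ in $L^2(U_\alpha)$ generated by the form
\[
t^\gamma_\alpha(u,u)=\int_{U_\alpha}|\nabla u|^2\,dx-\gamma\int_{\partial U_\alpha}|u|^2\,d\ell,
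\qquad u\in H^1(U_\alpha),
\]
where $d\ell$ is the arc length. Thus $T^\gamma_\alpha$ is $-\Delta$ with the
Robin condition $\partial_\nu u=\gamma u$, the normal $\nu$ pointing outwards.

The bottom of the spectrum of $T^\gamma_\alpha$ was computed by Levitin and
Parnovski \cite{LP} in their study of domains with corners. Khalile and
Pankrashkin \cite{KP} proved that the essential spectrum is
$[-\gamma^2,+\infty)$, that the discrete spectrum is finite, and that
\[
E_n(T^\gamma_\alpha)=-\frac{\gamma^2}{(2n-1)^2\alpha^2}+O(1),\qquad \alpha\to0,
\]
with a complete expansion in powers of $\alpha^2$. They also obtained the
monotonicity of the eigenvalues in $\alpha$, bounds on their number and the
exponential decay of the eigenfunctions. These statements have separate proofs
there, which use a Bargmann estimate, the Robin spectrum of the equilateral
triangle, a Born--Oppenheimer reduction to a singular Coulomb operator,
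quasimodes of all orders and Agmon estimates.

A sharper result comes from the theory of water waves on a sloping beach.
Ursell \cite{U} found explicit eigenfunctions for the eigenvalues
\begin{equation}\label{eq-list}
-\frac{\gamma^2}{\sin^2\big((2n-1)\alpha\big)},\qquad n\ge 1,\quad (2n-1)\alpha<\frac\pi2,
\end{equation}
and Lyalinov \cite{Ly} derived them from Sommerfeld integrals and the
Malyuzhinets equations. It is easy to check these eigenfunctions; the
difficulty is to exclude all others. For functions even in $x_2$ this was
done by Komech, Merzon and Zhevandrov \cite{KMZ} by the method of complex
characteristics, which uses the complex Fourier transform to reach a functional
equation on a Riemann surface, see the monograph \cite{KM}. In a recent
paper, Pankrashkin \cite[Section~2.1]{P} combines \cite{KMZ} with the
essential spectrum and the parity reduction from \cite{KP} to conclude that
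\eqref{eq-list} is the whole discrete spectrum of $T^\gamma_\alpha$. We quote
the result of \cite{KMZ} from that account.

Our purpose is to give an elementary and self-contained proof of this
description, which is Theorem~\ref{main} below. It implies all the results
of \cite{KP} listed above: Corollary~\ref{cor-count} covers the number of
eigenvalues and their monotonicity, Corollary~\ref{cor-asymp} the uniform
small-angle estimate and the complete expansion, and Corollary~\ref{cor-decay}
the decay. The essential spectrum is determined in Appendix~\ref{app}.

The argument is as follows. After a dilation, an eigenfunction solves
$\Delta u=u$ with $\partial_\nu u=(\sin\beta) u$ for some $\beta\in(0,\frac\pi2)$.
We show that
\begin{equation}\label{eq-cayley}
(c+\partial_1)(c-\partial_1)^{-1}u,\qquad c=\cos(\beta-\alpha),
\end{equation}
solves the same problem with $\beta-2\alpha$ in place of $\beta$, and that it
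can vanish only when $\beta=\alpha$. There are no non-zero solutions with a
non-positive Robin parameter, so the sequence $\beta,\beta-2\alpha,\dots$ must
pass through $\alpha$. This is \eqref{eq-list}. Since the map \eqref{eq-cayley}
preserves $H^1$, no study of the singularity at the vertex or of the behavior at
infinity is required, and no separation into even and odd functions.

Several ingredients are classical. Differential operators with constant
coefficients were used to transform the boundary conditions on a beach by
Lewy \cite{Le}. In a half-space, $(c-\partial_1)^{-1}$ is up to sign the
Dirichlet-to-Robin transform discussed by Bondurant and Fulling \cite{BF}.
Removing the ground state while shifting a parameter is the pattern of the
factorization method for ordinary differential equations \cite{IH}.
The eigenfunctions in subsection~\ref{ss-ursell} are Ursell's, and the appendix
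uses the vector field method familiar from Hardy inequalities together with
Weyl sequences like those in \cite{KP}. Our contribution is the step
\eqref{eq-cayley}, which we have not seen elsewhere. No result of the cited works
is used in the proofs; we need only basic facts on Sobolev spaces and
self-adjoint operators. As in \cite{KP}, embedded eigenvalues are not considered.

\section{Preliminaries}

\subsection{Notation}
The sides of $U_\alpha$ are $\Gamma_\pm=\{r\tau_\pm:r\ge0\}$. Their unit
tangents and outer normals are
\[
\tau_\pm=(\cos\alpha,\pm\sin\alpha),\qquad \nu_\pm=(-\sin\alpha,\pm\cos\alpha).
\]
We write $\partial_j=\partial/\partial x_j$. Since $\partial U_\alpha$ is a
Lipschitz graph, the restrictions of functions in $C_c^\infty(\RR^2)$ are dense in
$H^1(U_\alpha)$ and in $H^2(U_\alpha)$, and functions in $H^1(U_\alpha)$ have traces in
$L^2(\partial U_\alpha)$. A function $w\in H^2(U_\alpha)$ is continuous on
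$\overline{U_\alpha}$, and $r\mapsto w(r\tau_\pm)$ lies in $H^1(\RR_+)$, its
derivative being the trace of $\tau_\pm\cdot\nabla w$.

\subsection{Essential spectrum}
The following facts are known \cite{KP,LP}; a short proof is included in
Appendix~\ref{app}.

\begin{proposition}\label{prop-ess}
For all $\alpha\in(0,\pi)$ and $\gamma>0$ the form $t^\gamma_\alpha$ is closed and
bounded below, and $\Specess T^\gamma_\alpha=[-\gamma^2,+\infty)$.
If $\alpha\ge\frac\pi2$, then $T^\gamma_\alpha\ge-\gamma^2$, so that there is no
discrete spectrum.
\end{proposition}

Except in the appendix, we assume from now on that $\alpha<\frac\pi2$.
The eigenvalues below $-\gamma^2$, in increasing order and with multiplicities,
are denoted by $E_n(T^\gamma_\alpha)$, and their number by $N_\alpha$.
By the min-max principle, the $n$th min-max value $\Lambda_n(T^\gamma_\alpha)$
equals $E_n(T^\gamma_\alpha)$ if $n\le N_\alpha$ and $-\gamma^2$ otherwise.

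\subsection{Scaling}
We fix the energy and let the Robin parameter vary. As $T^\gamma_\alpha$
commutes with complex conjugation, it suffices to consider real-valued
eigenfunctions. For $\beta\in\RR$ and real $u,\varphi\in H^1(U_\alpha)$ put
\begin{gather*}
q_\beta(u,\varphi)=\int_{U_\alpha}(\nabla u\cdot\nabla\varphi+u\varphi)\,dx
-\sin\beta\int_{\partial U_\alpha}u\varphi\,d\ell,\\
X(\beta)=\big\{u\in H^1(U_\alpha):\ q_\beta(u,\varphi)=0
\text{ for all }\varphi\in C_c^\infty(\RR^2)\big\}.
\end{gather*}
So $X(\beta)$ is the space of weak solutions of $\Delta u=u$,
$\partial_\nu u=(\sin\beta)u$. By density, every $\varphi\in H^1(U_\alpha)$ is an
admissible test function, and the choice $\varphi=u$ gives
\begin{equation}\label{eq-zero}
X(\beta)=\{0\}\quad\text{if }\sin\beta\le0 .
\end{equation}
Each $E<-\gamma^2$ equals $-\gamma^2/\sin^2\beta$ for a unique
$\beta\in(0,\frac\pi2)$, and a change of variables gives
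\begin{equation}\label{eq-scale}
\Ker(T^\gamma_\alpha-E)=\big\{x\mapsto u(\gamma x/\sin\beta):\ u\in X(\beta)\big\}.
\end{equation}

\section{The discrete spectrum}

\begin{theorem}\label{main}
The discrete spectrum of $T^\gamma_\alpha$ consists exactly of the eigenvalues
\[
E_n(T^\gamma_\alpha)=-\frac{\gamma^2}{\sin^2\big((2n-1)\alpha\big)},
\qquad n\ge1,\quad (2n-1)\alpha<\frac\pi2,
\]
and each of them is simple.
\end{theorem}

We first record the qualitative consequences.

\begin{corollary}\label{cor-count}
The number $N_\alpha$ is finite and equals $\lceil\frac{\pi}{4\alpha}-\frac12\rceil$.
It satisfies $N_\alpha\ge\frac{\pi}{6\alpha}$, and $N_\alpha=1$ if and only if
$\alpha\ge\frac\pi6$. The function $\alpha\mapsto\Lambda_n(T^\gamma_\alpha)$ is
continuous and non-decreasing. It is strictly increasing on the interval
$(0,\frac{\pi}{4n-2})$ on which the $n$th eigenvalue exists.
\end{corollary}

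\begin{proof}
The integer $N_\alpha\ge1$ is determined by
$(2N_\alpha-1)\alpha<\frac\pi2\le(2N_\alpha+1)\alpha$, and the last expression
is at most $3N_\alpha\alpha$. The other assertions are read off from
\begin{equation}\label{eq-lambda}
\Lambda_n(T^\gamma_\alpha)=-\frac{\gamma^2}{\sin^2\big(\min\{(2n-1)\alpha,\frac\pi2\}\big)}.
\qedhere
\end{equation}
\end{proof}

The rest of the section contains the proof of Theorem~\ref{main}.

\subsection{An integration by parts}

\begin{lemma}\label{lem-id}
Let $w\in H^2(U_\alpha)$ satisfy $\Delta w=w$, let $\theta\in\RR$ and
$\varphi\in C_c^\infty(\RR^2)$. Put
\[
g_\pm(r)=(\pm\partial_2w-w\sin\theta)(r\tau_\pm),\qquad \varphi_\pm(r)=\varphi(r\tau_\pm),
\]
so that $g_\pm\in L^2(\RR_+)$. Then
\begin{multline}\label{eq-id}
q_{\theta+\alpha}(w\cos\theta-\partial_1w,\varphi)\\
=\sum_\pm\int_0^\infty g_\pm\,\big(\varphi_\pm'+\cos(\theta+\alpha)\,\varphi_\pm\big)\,dr
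-2w(0)\varphi(0)\sin\theta .
\end{multline}
\end{lemma}

\begin{proof}
Write $c=\cos\theta$, $s=\sin\theta$, $\beta=\theta+\alpha$ and $u=cw-\partial_1w$.
The equation $\Delta w=w$ gives
\[
\nabla u\cdot\nabla\varphi+u\varphi=\Div G,\qquad
G=c\,\varphi\nabla w+\big(-w\varphi-\partial_2w\,\partial_2\varphi,\ \partial_2w\,\partial_1\varphi\big).
\]
The field $G$ is of class $H^1$ and has bounded support. Hence $q_\beta(u,\varphi)$ is the
integral of $G\cdot\nu-u\varphi\sin\beta$ over the boundary. On $\Gamma_\pm$ let
$p=\pm\partial_2w$, and let a prime denote the derivative along $\tau_\pm$. Then
\begin{multline*}
G\cdot\nu_\pm-u\varphi\sin\beta\\
=p\varphi'+\big[cp\cos\alpha+(\sin\beta-c\sin\alpha)\,\partial_1w+(\sin\alpha-c\sin\beta)\,w\big]\varphi .
\end{multline*}
We have
\[
\sin\beta-c\sin\alpha=s\cos\alpha,\quad
\sin\alpha-c\sin\beta=-s\cos\beta,\quad
\cos\alpha\;\partial_1w=w'-p\sin\alpha,
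\]
so the bracket equals $(p-sw)\cos\beta+sw'$. Therefore
\[
G\cdot\nu_\pm-u\varphi\sin\beta=(p-sw)(\varphi'+\varphi\cos\beta)+s\,(w\varphi)',
\]
and integration along the two sides gives \eqref{eq-id}.
\end{proof}

\subsection{Lowering the Robin parameter}

The quantities $g_\pm$ and $w(0)\sin\theta$ do not change when $\theta$ is
replaced by $\pi-\theta$. The descent comes from this symmetry.

\begin{proposition}\label{prop-step}
For each $\beta\in(0,\frac\pi2)$ there is a linear map
$S:X(\beta)\to X(\beta-2\alpha)$ which is injective if $\beta\ne\alpha$, and
has a kernel of dimension at most one if $\beta=\alpha$.
\end{proposition}

\begin{proof}
Let $\theta=\beta-\alpha$, $c=\cos\theta$ and $s=\sin\theta$. As $|\theta|<\frac\pi2$, we have $c>0$.
For $u\in X(\beta)$ define
\[
w(x_1,x_2)=\int_0^\infty e^{-c\rho}\,u(x_1+\rho,x_2)\,d\rho,\qquad Su=cw+\partial_1w .
\]
The translations by $(\rho,0)$, $\rho\ge0$, map $U_\alpha$ into itself, so they
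do not increase the $H^1(U_\alpha)$ norm. Hence the integral converges in $H^1(U_\alpha)$, and
\[
\Delta w=w,\qquad cw-\partial_1w=u
\]
in the sense of distributions. It follows that $\partial_1w=cw-u\in H^1$ and
$\partial_2^2w=w-\partial_1^2w\in L^2$. Thus $w\in H^2(U_\alpha)$, and Lemma~\ref{lem-id} applies.

The left-hand side of \eqref{eq-id} is $q_\beta(u,\varphi)=0$. We can choose $\varphi$
so that one of the functions $\varphi_\pm$ is an arbitrary element of
$C_c^\infty(0,\infty)$ and the other is zero. This gives
$g_\pm'=g_\pm\cos\beta$ in the sense of distributions, so $g_\pm$ are
multiples of $e^{r\cos\beta}$. Being square integrable, they vanish. Taking now
$\varphi(0)\neq0$, we arrive at
\begin{equation}\label{eq-bc}
g_+=g_-=0,\qquad s\,w(0)=0 .
\end{equation}
Apply \eqref{eq-id} again, to the same $w$ but with $\pi-\theta$ in place of $\theta$.
The right-hand side vanishes by \eqref{eq-bc}. Since
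$\sin(\pi-\theta+\alpha)=\sin(\beta-2\alpha)$, the left-hand side is
$-q_{\beta-2\alpha}(Su,\varphi)$. Hence $Su\in X(\beta-2\alpha)$.

Suppose that $Su=0$. Every horizontal line meets $U_\alpha$ in a half-line, so
$w=e^{-cx_1}f(x_2)$ for some function $f$ on $\RR$, which is smooth because
$f''=s^2f$. Now \eqref{eq-bc} says that $f'=\pm sf$ for $\pm x_2>0$ and that $sf(0)=0$.
Thus $f(x_2)=f(0)e^{s|x_2|}$, and $u$ is determined by the number $f(0)$.
If $\beta\ne\alpha$, then $s\ne0$, so $f(0)=0$ and $u=0$.
\end{proof}

\begin{corollary}\label{cor-upper}
Let $\beta\in(0,\frac\pi2)$. Then $\dim X(\beta)\le1$, and $X(\beta)=\{0\}$ unless
$\beta$ is an odd multiple of $\alpha$.
\end{corollary}

\begin{proof}
Let $n\ge1$ be the least integer with $\beta-2n\alpha\le0$.
Proposition~\ref{prop-step} gives maps
\[
X(\beta)\to X(\beta-2\alpha)\to\dots\to X(\beta-2n\alpha).
\]
The last space is trivial by \eqref{eq-zero}, because
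$\beta-2n\alpha\in(-2\alpha,0]\subset(-\pi,0]$. All the maps are injective,
except possibly the last one in the case $\beta=(2n-1)\alpha$, and its kernel has dimension at most one.
\end{proof}

\subsection{Explicit eigenfunctions}\label{ss-ursell}

It remains to check Ursell's solutions \cite{U}.

\begin{lemma}\label{lem-ursell}
If $\beta=(2n-1)\alpha<\frac\pi2$ with an integer $n\ge1$, then $X(\beta)$ contains a function $u\ne0$ with
$|u|+|\nabla u|\le Ce^{-r\cos\beta}$ in $U_\alpha$.
\end{lemma}

\begin{proof}
For $m\in\mathbb Z$ let $\sigma_m=\sin\big((2m-1)\alpha\big)$ and
\[
h_m=e^{-x_1\cos(2m\alpha)-x_2\sin(2m\alpha)}=e^{-r\cos(\omega-2m\alpha)},
\]
so that $\Delta h_m=h_m$. Put $a_0=1$ and
$a_m=a_{m-1}(\sigma_m-\sigma_n)/(\sigma_m+\sigma_n)$ for $1\le m\le n$.
Then $a_n=0$, and we set
\[
u=\sum_{|m|<n}a_{|m|}h_m=\sum_{m=1}^n\big(a_mh_m+a_{m-1}h_{1-m}\big).
\]
Distinct exponentials are linearly independent, so $u\ne0$. For $|m|<n$ we have
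$|\omega-2m\alpha|\le\beta$ in $U_\alpha$, which gives the stated bound and shows that $u\in H^1(U_\alpha)$.
On $\Gamma_+$, where $\omega=\alpha$ and $\partial_\nu=r^{-1}\partial_\omega$, we have
$h_{1-m}=h_m$ and $\partial_\nu h_{1-m}=-\partial_\nu h_m=\sigma_mh_m$. Therefore
\[
\partial_\nu u-\sigma_nu=\sum_{m=1}^n\big((\sigma_m-\sigma_n)a_{m-1}-(\sigma_m+\sigma_n)a_m\big)h_m=0
\quad\text{on }\Gamma_+ .
\]
The same condition holds on $\Gamma_-$, as $u$ is even in $x_2$. Since
$\sigma_n=\sin\beta$, Green's formula gives $u\in X(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{prop-ess}, the discrete spectrum is the set of eigenvalues below $-\gamma^2$.
By Corollary~\ref{cor-upper} and Lemma~\ref{lem-ursell}, for $\beta\in(0,\frac\pi2)$
the space $X(\beta)$ has dimension one if $\beta$ is an odd multiple of $\alpha$ and
dimension zero otherwise. Now use \eqref{eq-scale}.
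\end{proof}

\section{Asymptotics for small angles}

Let $b_j$ be the Taylor coefficients in
\begin{equation}\label{eq-taylor}
\frac{y^2}{\sin^2y}=\sum_{j\ge0}b_jy^{2j}=1+\frac{y^2}{3}+\frac{y^4}{15}+\dots,\qquad |y|<\pi .
\end{equation}

\begin{corollary}\label{cor-asymp}
For all $n\ge1$ and all $\alpha\in(0,\frac\pi2)$,
\[
\Big|\Lambda_n(T^\gamma_\alpha)+\frac{\gamma^2}{(2n-1)^2\alpha^2}\Big|\le\gamma^2 .
\]
For $\alpha<\frac{\pi}{4n-2}$ one has the convergent expansion
\[
E_n(T^\gamma_\alpha)=-\frac{\gamma^2}{\alpha^2}\sum_{j\ge0}b_j(2n-1)^{2j-2}\alpha^{2j}.
\]
In particular, for fixed $n$ and $J$, the terms with $j\le J$ give $E_n(T^\gamma_\alpha)$
up to $O(\alpha^{2J})$ as $\alpha\to0$.
\end{corollary}

\begin{proof}
Put $y=(2n-1)\alpha$ and use \eqref{eq-lambda}. If $y<\frac\pi2$, then
$\sin y<y<\tan y$ gives $0<(\sin y)^{-2}-y^{-2}<1$. If $y\ge\frac\pi2$, then
$0<1-y^{-2}<1$. This proves the inequality. The expansion is \eqref{eq-taylor}.
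\end{proof}

\section{Decay of eigenfunctions}

\begin{corollary}\label{cor-decay}
If $\psi$ is an eigenfunction of $T^\gamma_\alpha$ with eigenvalue $E<-\gamma^2$, then
\[
|\psi(x)|+|\nabla\psi(x)|\le Ce^{-\sqrt{-\gamma^2-E}\,|x|},\qquad x\in U_\alpha,
\]
for some $C>0$. In particular, for every $\epsilon\in(0,1)$,
\[
\int_{U_\alpha}\big(|\nabla\psi|^2+|\psi|^2\big)e^{2(1-\epsilon)\sqrt{-\gamma^2-E}\,|x|}\,dx<\infty .
\]
\end{corollary}

\begin{proof}
The eigenvalue is simple, so $\psi$ is a multiple of $u(\gamma x/\sin\beta)$ with $u$
from Lemma~\ref{lem-ursell}. The rate of decay is $\gamma\cot\beta=\sqrt{-\gamma^2-E}$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop-ess}}\label{app}

Here $\alpha\in(0,\pi)$, functions may be complex-valued, and $\|\cdot\|$ is the norm of $L^2(U_\alpha)$.

\subsection{The form}
For $u\in C_c^\infty(\RR^2)$, and then for $u\in H^1(U_\alpha)$ by density,
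\[
\sin\alpha\int_{\partial U_\alpha}|u|^2d\ell=-\int_{U_\alpha}\partial_1|u|^2dx\le2\|u\|\,\|\nabla u\| .
\]
Hence $t^\gamma_\alpha$ is bounded below and its form norm is equivalent to the
$H^1$ norm. In particular, it is closed.

\subsection{Lower bounds}
In the polar frame $(e_r,e_\omega)$ consider the unit vector field
\[
F=-\cos\Big(\frac{\pi\omega}{2\alpha}\Big)e_r+\sin\Big(\frac{\pi\omega}{2\alpha}\Big)e_\omega,
\qquad
\Div F=\frac1r\Big(\frac{\pi}{2\alpha}-1\Big)\cos\Big(\frac{\pi\omega}{2\alpha}\Big).
\]
It equals $\nu$ on both sides, and $\Div F\le\kappa/r$ with $\kappa=\max\{\frac{\pi}{2\alpha}-1,0\}$.
For $u\in C_c^\infty(\RR^2)$ apply the divergence theorem to $\gamma|u|^2F$; the vertex
contributes nothing, as this field is bounded. Since
$\gamma F\cdot\nabla|u|^2\le|\nabla u|^2+\gamma^2|u|^2$, we get
\begin{equation}\label{eq-lower}
t^\gamma_\alpha(u,u)\ge-\gamma^2\|u\|^2-\gamma\kappa\,W(u),\qquad W(u)=\int_{U_\alpha}\frac{|u|^2}{r}\,dx .
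\end{equation}
H\"older's inequality gives
$W(u)\le C_R\|u\|^2_{L^6(U_\alpha\cap\{r<R\})}+R^{-1}\|u\|^2$ for every $R>0$.
By the Rellich--Kondrachov theorem, $W$ is therefore continuous on $H^1(U_\alpha)$ and tends to zero along
weakly null sequences in $H^1(U_\alpha)$. In particular, \eqref{eq-lower} holds on $H^1(U_\alpha)$.

If $\alpha\ge\frac\pi2$, then $\kappa=0$ and $T^\gamma_\alpha\ge-\gamma^2$.
For arbitrary $\alpha$, let $E\in\Specess T^\gamma_\alpha$. By Weyl's criterion there are
normalized $u_j$, tending weakly to zero in $L^2$, with $(T^\gamma_\alpha-E)u_j\to0$.
Then $t^\gamma_\alpha(u_j,u_j)\to E$, so the sequence is bounded, and hence weakly null, in $H^1(U_\alpha)$.
Thus $W(u_j)\to0$, and \eqref{eq-lower} gives $E\ge-\gamma^2$.

\subsection{Weyl sequences}
Use the coordinates $y=x\cdot\tau_+$ and $z=-x\cdot\nu_+$. Fix $\delta\in(0,1)$ so small that
$U_\alpha$ coincides with $\{z>0\}$ in the square $|y-1|<\delta$, $|z|<\delta$, and let
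$\chi\in C_c^\infty(-\delta,\delta)$ equal $1$ near $0$. For $\xi\in\RR$ and $R\ge1$ the function
\[
f_R=e^{i\xi y-\gamma z}\,\chi(y/R-1)\,\chi(z/R)
\]
is smooth, compactly supported and satisfies the Robin condition, so it lies in the domain of $T^\gamma_\alpha$.
On its support in $U_\alpha$ we have $|(-\Delta-\xi^2+\gamma^2)f_R|\le CR^{-1}e^{-\gamma z}$. Hence
$\|(T^\gamma_\alpha-\xi^2+\gamma^2)f_R\|^2=O(R^{-1})$, while $\|f_R\|^2$ is at least a positive multiple of $R$.
Letting $R\to\infty$, we see that $\xi^2-\gamma^2$ belongs to the spectrum. So the spectrum contains
$[-\gamma^2,+\infty)$, and this half-line, having no isolated points, lies in the essential spectrum. \qed

\end{document}
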